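\documentclass[10pt,pra,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{Exact decay law for the miscibility of strongly repelling dipolar and non-dipolar Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the miscibility parameter $\eta=\int|\phi_1||\phi_2|$ of two trapped Bose-Einstein
condensates behaves at large inter-species scattering length $a_{12}$, where simulations had suggested that
it levels off. From the three-dimensional coupled Gross-Pitaevskii equations we prove that $\eta$ decays as
$a_{12}^{-3/4}$. The coefficient is a universal constant times an explicit integral over the wall that
separates the species. The law holds for arbitrary harmonic traps, masses, atom numbers and dipole strengths,
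along every sequence of nodeless stationary states that does not collapse. These may be ground states,
metastable states or saddle points, and the wall may have singularities. The main new step is a scale-invariant
bound on the overlap which requires no information on the shape of the wall. For a balanced mixture with weak
intra-species and dipolar interactions we evaluate the wall integral and obtain
$\eta\propto\min(\lambda,1/\lambda)^{3/8}$, where $\lambda$ is the trap aspect ratio.
\end{abstract}
\maketitle

\section{Introduction}
\label{secI}
Two-component Bose-Einstein condensates (BEC) were produced within two years of the first atomic
condensates~\cite{bec1995,Myatt}. Their spatial separation was soon observed~\cite{Hall}, and later controlled
with a Feshbach resonance~\cite{Papp}. In a uniform gas, separation sets in when the repulsion between the
species exceeds the geometric mean of the repulsions within them~\cite{AoChui}. In a trap the kinetic energy
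keeps the two clouds partly superposed, and miscibility is better described by an overlap integral~\cite{Wen}.

The condensation of chromium, dysprosium and erbium~\cite{dipolar} added the dipole-dipole interaction to this
problem, and erbium-dysprosium mixtures are now available~\cite{Trautmann}. Kumar, Muruganandam, Tomio and
Gammal~\cite{Kumar} studied such mixtures by solving the three-dimensional (3D) Gross-Pitaevskii (GP) equations
numerically. They measured miscibility by $\eta=\int|\phi_1||\phi_2|$, and identified the trap aspect ratio
$\lambda$ and the inter-species scattering length $a_{12}$ as its main controls. They found that $\eta$ is small
in strongly deformed traps of either type. They also reported that it approaches a nonzero value as
$a_{12}\to\infty$, and related this to Efimov physics. Numerical phase diagrams for several traps were later
obtained in Ref.~\cite{Lee}.

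Strong repulsion has also been studied analytically. The flat wall between two condensates is well
understood~\cite{AoChui,flat,BLWZ,BTWW,AftalionSourdis}, and the exponent found below can be guessed from it.
For contact interactions it is known that the species segregate completely in the
limit~\cite{CLLL,NTTV,TT,DWZ}, which already speaks against a plateau. Soave and Zilio proved uniform gradient
bounds~\cite{SZ15} and the pointwise estimate $\phi_1\phi_2\le Ca_{12}^{-1/2}$~\cite{SZ17}. Wang described the
solutions near a nearly flat wall, for equations without trap or self-interaction~\cite{Wang15,Wang17}.
Solutions with a smooth wall have been constructed in planar domains under a nondegeneracy
assumption~\cite{KPV}. These results do not give the asymptotics of $\eta$. The integral also receives
contributions from singular points of the wall, such as crossings, where the local profiles have not been
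classified~\cite{SZ17}, and from the unbounded dilute region of the trap. In addition, the dipolar potential is
a singular integral of the unknown densities.

In the present paper we control all these contributions and obtain the exact leading behavior of $\eta$. To our
knowledge this is the first such formula for a trapped 3D mixture, with or without dipoles. Its proof rests on
an integral bound for the overlap, Proposition~\ref{universal}, which we believe to be new as well.

Section~\ref{secII} contains the formalism and the published results on which we rely. The decay law is stated
in Sec.~\ref{secIII}. In Sec.~\ref{secIV} we exhibit states to which it applies and derive the dependence on the
trap symmetry. Section~\ref{secV} treats the limit of large inter-species interaction and contains the proof of
the law. We conclude in Sec.~\ref{secVI}.

\section{Formalism for strongly repelling BEC with dipolar interactions}
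\label{secII}
We use the dimensionless variables of Ref.~\cite{Kumar}, with the radial oscillator length $l$ of species 1 as
unit of length. Species $i$ has mass $m_i$ and $N_i$ atoms. A \emph{nodeless stationary state} is a pair of
positive functions on $\R^3$, with $\int\phi_i^2=1$ and finite kinetic and trap energies, such that
\begin{equation}
\mu_i\phi_i=\Big[-\frac{m_1}{2m_i}\nabla^2+V_i+\sum_{j=1}^2g_{ij}\phi_j^2+\Phi_i\Big]\phi_i,
\qquad \Phi_i=\sum_{j=1}^2d_{ij}\,K*\phi_j^2 .
\label{GP}
\end{equation}
The traps are $V_i=\frac12\sigma_i(x_1^2+x_2^2+\lambda_i^2x_3^2)$, with $\sigma_1=1$ and
$\sigma_2,\lambda_i>0$. The dipolar kernel $K(x)=(1-3x_3^2/|x|^2)/|x|^3$ is taken as a principal value.
Convolution with $K$ is bounded on $L^p$ for $1<p<\infty$, and its Fourier symbol is
$\frac{4\pi}{3}(3k_3^2/|k|^2-1)$.

\subsection{Interaction parameters}
The contact couplings are $g_{ij}=2\pi m_1a_{ij}N_j/(m_{ij}l)$, with $m_{ij}=m_im_j/(m_i+m_j)$. The dipolar
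couplings have the form $N_id_{ij}=p_ip_j$, where $p_i\ge0$ is proportional to $N_i$ and to the magnetic moment.
Define
\begin{equation}
u=\kappa\phi_1,\qquad v=\frac{\phi_2}{\kappa},\qquad \kappa^4=\frac{m_2N_1}{m_1N_2},\qquad
\beta=2g_{12}\kappa^2=4\pi\,\frac{m_1+m_2}{\sqrt{m_1m_2}}\,\sqrt{N_1N_2}\;\frac{a_{12}}{l}.
\label{beta}
\end{equation}
Then $\eta=\int uv$, and Eq.~(\ref{GP}) becomes
\begin{equation}
-\nabla^2u+\beta uv^2=c_1u,\qquad -\nabla^2v+\beta vu^2=c_2v,\qquad u,v>0,
\label{S}
\end{equation}
with
\begin{equation}
c_i=\frac{2m_i}{m_1}\big(\mu_i-V_i-g_{ii}\phi_i^2-\Phi_i\big).
\label{ci}
\end{equation}
We write $\delta=\beta^{-1/4}$ throughout.

\subsection{Analytical method and approach}
We first study Eq.~(\ref{S}) in a ball, with $c_1,c_2$ regarded as given $C^1$ functions. This class of equations
is invariant under
\begin{equation}
(u,v)\to M^{-1}(u,v)(x+r\,\cdot),\qquad \beta\to\beta M^2r^2,\qquad c_i\to r^2c_i(x+r\,\cdot).
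\label{scale}
\end{equation}
We write $B_r(x)$ for a ball, $B_r=B_r(0)$, and $w_\pm=\max(\pm w,0)$. Constants denoted by $C$ are independent
of $\beta$ and may change from line to line.

We use three published results. In the first two, $(u_n,v_n)$ solve Eq.~(\ref{S}) in a ball $B\subset\R^3$ with
$\beta_n\to\infty$. The functions $u_n,v_n,c_{i,n}$ are uniformly bounded, and $c_{i,n}\to c_i\in C^1$ locally
uniformly.

\medskip\noindent
\textbf{(F1)} The gradients of $u_n,v_n$ are bounded on compact subsets of $B$, uniformly in $n$
(Theorem 1.3 of Ref.~\cite{SZ15}).

\medskip\noindent
\textbf{(F2)} A subsequence converges, locally uniformly and in $H^1_{\rm loc}$, to a pair $(u,v)$ with $uv=0$.
One has $-\nabla^2u=c_1u$ where $u>0$, and $-\nabla^2v=c_2v$ where $v>0$. Unless $u\equiv v\equiv0$, the set
$\Gamma=\{u=v=0\}$ has Hausdorff dimension at most 2. Outside a closed set of dimension at most 1, it is a $C^1$
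surface with $u>0$ on one side and $v>0$ on the other, and $u-v$ is $C^1$ across it. These results are due to
Refs.~\cite{NTTV,TT,DWZ}, and are collected in this generality in Sec.~1 of Ref.~\cite{SZ17}.

\medskip\noindent
\textbf{(F3)} There is a unique $U>0$ on $\R$ with
\begin{equation}
U''(t)=U(t)\,U(-t)^2,\qquad U'(+\infty)=1,
\label{profile}
\end{equation}
and it decays faster than exponentially as $t\to-\infty$~\cite{BLWZ,BTWW}. Every positive solution of
$\nabla^2u=uv^2$, $\nabla^2v=vu^2$ in $\R^3$ with at most linear growth depends on one variable only
(Theorem 1.1 of Ref.~\cite{Wang15}). It therefore equals $\big(aU(t),aU(-t)\big)$ with $t=a\,\nu\cdot x+t_0$, for
some $a>0$, $t_0\in\R$ and unit vector $\nu$~\cite{BTWW}.

\medskip
A closed set of dimension at most 1 is removable for Lipschitz solutions. Hence in (F2) the function $w=u-v$
satisfies
\begin{equation}
u=w_+,\qquad v=w_-,\qquad -\nabla^2w=c_1w_+-c_2w_-\quad\text{in all of }B .
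\label{limit}
\end{equation}
In particular $w\in C^{1,1/2}_{\rm loc}$. We call $\Gamma=\{w=0\}$ the wall, and $\Gamma_0=\{w=0,\ \nabla w=0\}$
its singular part. Surface integrals over $\Gamma$ are taken over $\Gamma\setminus\Gamma_0$.

\section{Miscibility of strongly repelling systems}
\label{secIII}
\subsection{The flat wall}
For $c_1=c_2=0$, Eq.~(\ref{S}) has the flat solution $u=\delta aU(ax_3/\delta)$, $v=\delta aU(-ax_3/\delta)$. Far
from the wall, $u-v$ has slope $a^2$. Per unit area,
\begin{equation}
\int(uv)^s\,dx_3=C_s\,\delta^{2s+1}\,(a^2)^{s-1/2},\qquad
C_s=\int_{-\infty}^{\infty}\big[U(t)U(-t)\big]^s\,dt .
\label{Cs}
\end{equation}
The $C_s$ are pure numbers, finite and positive for $s>0$. The exponent $s=1$ corresponds to $\eta$, and $s=2$
to the overlap of the densities.

\subsection{General trapped systems}
Consider a sequence of nodeless stationary states with $a_{12}\to\infty$. The remaining parameters are fixed or,
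more generally, converge, with positive limits for $m_i,N_i,\sigma_i,\lambda_i$. We call the sequence
\emph{non-collapsing} if $\int|\nabla\phi_i|^2$ and $\mu_i$ stay bounded. The states need not minimize the energy.

\begin{theorem}
\label{main}
Every non-collapsing sequence has a subsequence along which $\kappa\phi_1-\phi_2/\kappa$ converges uniformly to a
solution $w$ of Eq.~(\ref{limit}) in $\R^3$, where the $c_i$ are the limits of (\ref{ci}). Along any such
subsequence, and for every $s>1/2$,
\begin{equation}
\lim\ \beta^{(2s+1)/4}\int_{\R^3}(\phi_1\phi_2)^s\,d^3x=C_s\int_\Gamma|\nabla w|^{s-1/2}\,dS ,
\label{law}
\end{equation}
and the right side is finite and strictly positive. In particular,
\begin{equation}
\eta=\Big[C_1\int_\Gamma|\nabla w|^{1/2}\,dS+o(1)\Big]
\Big(4\pi\,\frac{m_1+m_2}{\sqrt{m_1m_2}}\,\sqrt{N_1N_2}\;\frac{a_{12}}{l}\Big)^{-3/4}.
\label{etalaw}
\end{equation}
\end{theorem}

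Since the theorem applies to every subsequence, $\eta\,a_{12}^{3/4}$ is eventually confined between two positive
constants along the whole sequence. It converges if the limit $w$ is unique up to rotations and reflections. The
trap, the intra-species forces and the dipoles enter only through $w$, and cannot change the exponent. The proof
is given in Sec.~\ref{secV}.

\section{Overlap results - role of the trap symmetry}
\label{secIV}
\subsection{Stability analysis}
We first check that non-collapsing sequences exist. Equation~(\ref{GP}) derives from the energy
\begin{equation}
E=\sum_iN_i\int\Big(\frac{m_1}{2m_i}|\nabla\phi_i|^2+V_i\phi_i^2\Big)
+\frac12\sum_{i,j}N_i\int\big(g_{ij}\phi_j^2+d_{ij}K*\phi_j^2\big)\phi_i^2 .
\end{equation}

\begin{proposition}
\label{exist}
(a) Suppose that $g_{ii}\ge4\pi d_{ii}/3$ for $i=1,2$, that is, each $a_{ii}$ is at least the corresponding
dipolar length. Then ground states exist for large $a_{12}$ and are non-collapsing as $a_{12}\to\infty$. The same
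holds for the minimizers among axially symmetric pairs.

(b) If the $|g_{ii}|$ and $d_{ij}$ are small enough, whatever their ratios, there are non-collapsing sequences of
local minimizers of $E$.
\end{proposition}

\begin{proof}
The dipolar energy is $\frac12\int n\,K*n$ with $n=p_1\phi_1^2+p_2\phi_2^2$, and the symbol of $K$ is at least
$-4\pi/3$. The interaction energy is therefore at least
$\frac12\sum_{i,j}N_i(g_{ij}-4\pi d_{ij}/3)\int\phi_i^2\phi_j^2$. In case (a) this is nonnegative for large
$a_{12}$. Sets of bounded kinetic and trap energy are precompact in $L^2\cap L^4$, so minimizers exist. They can
be taken positive, by passing to $|\phi_i|$ and using the strong maximum principle.

An axially symmetric trial pair with disjoint supports bounds the minimum independently of $a_{12}$. This bounds
the kinetic and trap energies. By the Sobolev inequality it bounds all interaction terms other than
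$g_{12}\int\phi_1^2\phi_2^2$, and hence that term too. Multiplying Eq.~(\ref{GP}) by $\phi_i$ and integrating then
bounds $\mu_i$. A minimizer among axially symmetric pairs solves Eq.~(\ref{GP}), because the equation has this
symmetry.

For (b), let $T$ be the kinetic energy, and $E_0$ the kinetic plus trap energy of the trial pair. By the
Gagliardo-Nirenberg inequality, the interaction terms not containing $a_{12}$ are bounded in modulus by
$\gamma T^{3/2}$, with $\gamma$ small. A minimizer of $E$ on $\{T\le2E_0\}$ thus has
$T\le E_0+2\gamma(2E_0)^{3/2}<2E_0$. It is a local minimizer, and $\mu_i$ is bounded as before.
\end{proof}

Part (a) includes all non-dipolar mixtures with $a_{ii}\ge0$, for which Ref.~\cite{Kumar} quotes the limiting
values $\eta\sim0.14$, $0.10$ and $0.04$. Neither the ground states nor the lowest axially symmetric states have
such a plateau.

\subsection{Overlap in cigar- and pancake-type traps}
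\begin{theorem}
\label{trap}
Let $m_1=m_2$, $N_1=N_2=N$, and $V_1=V_2=V=\frac12(x_1^2+x_2^2+\lambda^2x_3^2)$. If $g_{ii}=d_{ij}=0$, the ground
states satisfy, as $a_{12}\to\infty$,
\begin{equation}
\eta=\big[2^{1/4}\pi^{-1/8}C_1+o(1)\big]\,\min(\lambda,1/\lambda)^{3/8}\Big(\frac{l}{Na_{12}}\Big)^{3/4}.
\label{traplaw}
\end{equation}
The same holds if $g_{ii},d_{ij}\to0$ along the sequence, at any rate, with $g_{ii}\ge4\pi d_{ii}/3$.
\end{theorem}

The limiting state is identified by the Gaussian rearrangement argument of Beckner, Kenig and Pipher (see
Ref.~\cite{CS}). Royo-Letelier~\cite{Royo} identified it in the isotropic planar trap.

\begin{proof}
Here $\kappa=1$ and $\beta=8\pi Na_{12}/l$. Relabel the axes so that $V=\frac12\sum_k\omega_k^2x_k^2$ with
$\omega_1\le\omega_2\le\omega_3$. Let $\Omega$ be the normalized oscillator ground state, and put
\begin{equation}
w_*=b\,x_1\,e^{-\sum_k\omega_kx_k^2/2},\qquad b^2=4\pi^{-3/2}\omega_1(\omega_1\omega_2\omega_3)^{1/2},
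\end{equation}
so that $\int(w_*)_\pm^2=1$. Let $w$ be a limit given by Theorem~\ref{main}, and set $F=w/\Omega$ and
\[
R_\pm=\int\Omega^2|\nabla F_\pm|^2=\int\big(|\nabla w_\pm|^2+2Vw_\pm^2\big)-\sum_k\omega_k .
\]
The interaction energy of the ground states is nonnegative, and that of the trial pair $((w_*)_+,(w_*)_-)$ tends
to zero. Comparison and lower semicontinuity give $R_++R_-\le4\omega_1$.

In the variables $y_k=\sqrt{2\omega_k}\,x_k$, the measure $\Omega^2d^3x$ is the standard Gaussian measure, and
$|\nabla_xF|^2\ge2\omega_1|\nabla_yF|^2$. Let $\Lambda(t)$ be the lowest Dirichlet eigenvalue of
$-\partial_y^2+y\partial_y$ on $(t,\infty)$, so that $\Lambda(0)=1$. Choose $t_\pm$ such that $\{y_1>t_\pm\}$ has
the same Gaussian measure as $\{\pm F>0\}$. Then $t_++t_-\ge0$. Half-spaces minimize the lowest Gaussian Dirichlet
eigenvalue at given measure~\cite{Ehrhard}, so $R_\pm\ge2\omega_1\Lambda(t_\pm)$.

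The function $\Lambda$ is increasing and analytic. It is convex, being the lowest eigenvalue of
$-\partial_y^2+y^2/4-1/2$, which has a convex potential~\cite{BL}. As it is positive and nonconstant, it is not
affine, and so it is strictly convex. Thus $\Lambda(t_+)+\Lambda(t_-)\ge2$, with equality only for $t_\pm=0$. It
follows that $R_+=R_-=2\omega_1$.

Multiplying Eq.~(\ref{limit}) by $w_\pm$ and integrating, we find $2\mu_1=2\mu_2=\sum_k\omega_k+2\omega_1$ in the
limit. So $w$ belongs to the first excited level of the oscillator, and equals $w_*$ up to a symmetry of the trap.
Finally,
\[
\int_{x_1=0}|\nabla w_*|^{1/2}\,dS=\frac{4\pi\,b^{1/2}}{\sqrt{\omega_2\omega_3}}
=2^{5/2}\pi^{5/8}\Big(\frac{\omega_1}{\omega_2\omega_3}\Big)^{3/8}.
\]
The frequencies are $(1,1,\lambda)$ for $\lambda\ge1$ and $(\lambda,1,1)$ for $\lambda\le1$. Inserting this in
Eq.~(\ref{etalaw}) gives Eq.~(\ref{traplaw}).
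\end{proof}

At fixed radial frequency, the coefficient in Eq.~(\ref{traplaw}) has a cusp-shaped maximum at the spherical trap,
where the wall changes orientation. A cigar and a pancake with reciprocal aspect ratios have the same leading
overlap. This agrees qualitatively with the trend found in Ref.~\cite{Kumar} at finite couplings.

The example also shows that the condition $s>1/2$ in Theorem~\ref{main} is optimal. For $0<s\le1/2$ the integral
$\int_\Gamma|\nabla w_*|^{s-1/2}dS$ is infinite, and by Proposition~\ref{regular} below the left side of
Eq.~(\ref{law}) diverges.

\section{Overlap results - role of the inter-species interaction}
\label{secV}
We now prove Theorem~\ref{main}. Parts A to C concern the local system (\ref{S}). In part D we return to the trap
and the dipoles.

\subsection{Estimates in the transition layer}
\begin{lemma}
\label{lip}
There are $\tau_0,L_0>0$ such that, for any $\beta>0$, every solution of Eq.~(\ref{S}) in $B_2$ with $u,v\le1$
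and $|c_i|\le\tau_0$ satisfies $|\nabla u|,|\nabla v|\le L_0$ in $B_1$.
\end{lemma}

\begin{proof}
Otherwise there are solutions with $c_{i,n}\to0$ uniformly and with unbounded gradients in $B_1$. This
contradicts interior elliptic estimates if $\beta_n$ is bounded, and (F1) if $\beta_n\to\infty$.
\end{proof}

\begin{lemma}
\label{layer}
Let $(u,v)$ solve Eq.~(\ref{S}) in $B_2$, with $\delta\le1$, $|c_i|\le1$ and $u,v,|\nabla u|,|\nabla v|\le L$.
Put $\overline u=\max(u,v)$ and $\underline u=\min(u,v)$. Then, with $C=C(L)$,
\begin{gather}
\underline u\le C\delta\,e^{-\overline u^2/(C\delta^2)},\qquad
uv\le C\delta^2e^{-(u-v)^2/(C\delta^2)}\qquad\text{in }B_{3/2},
\label{point}\\
\int_{B_1}\big(|\nabla u||\nabla v|+u|\nabla v|+v|\nabla u|+\beta u^2v^2\big)\le C\delta^{1/2}.
\label{cross}
\end{gather}
\end{lemma}

\begin{proof}
Let $y\in B_{3/2}$, and suppose that $t=u(y)\ge v(y)$. If $t\le T_0\delta$, with $T_0=T_0(L)$ a large constant,
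the first bound in (\ref{point}) is trivial. Otherwise set $R=t/(2L)$. In $B_R(y)\subset B_2$ we have $u\ge t/2$
and $v\le v(y)+t/2$. Hence $\nabla^2v\ge k^2v$ there, with $k^2=\beta t^2/8$. Comparison with the radial solution
gives
\[
v(y)\le\frac{kR}{\sinh kR}\Big(v(y)+\frac t2\Big),\qquad kR=\frac{t^2}{4\sqrt2\,L\delta^2}\ge3 .
\]
So $v(y)\le t\,kR/\sinh kR$, which proves the first bound. The second follows because
$uv=\overline u\,\underline u$ and $\overline u\ge|u-v|$.

Let $\chi$ be a cutoff supported in $B_{3/2}$ and equal to 1 on $B_1$. Testing Eq.~(\ref{S}) with $\chi^2$ gives
$\beta\int\chi^2uv(u+v)\le C$. Since $uv\le\underline u\,(u+v)$, we obtain $\beta\int\chi^2u^2v^2\le C\delta$.
Next take $t=2\sup_{B_{3/2}}\underline u\le C\delta$. Integration by parts gives
\[
\int_{\{u<t\}}\chi^2|\nabla u|^2=\int\chi^2(t-u)_+\nabla^2u+\int(t-u)_+\nabla u\cdot\nabla\chi^2\le C\delta ,
\]
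and likewise for $v$. Thus $\int_{B_1}|\nabla\underline u|^2\le C\delta$. Each of the first three terms in
(\ref{cross}) is bounded almost everywhere by $C(|\nabla\underline u|+\underline u)$, and the Cauchy-Schwarz
inequality completes the proof.
\end{proof}

\subsection{Regular parts of the wall}
We must show that the slope of $u-v$ just outside the layer equals the macroscopic slope $\nabla w$. For a vector
$e$ define
\[
\mathcal E(r,e)=\Big(\frac1{|B_r|}\int_{B_r}|\nabla(u-v)-e|^2\Big)^{1/2}.
\]
The next lemma and the method of its proof are due to Wang~\cite{Wang15}, who treated rescalings of entire
solutions with $c_i=0$. We need a local version with $c_i\ne0$, and so include the proof.

\begin{lemma}
\label{flat}
For each $L$ there are $\theta\in(0,\frac12)$ and $\eps_*\in(0,1)$ with the following property. Let $(u,v)$ solve
Eq.~(\ref{S}) in $B_2$, with $u,v,|\nabla u|,|\nabla v|\le L$, $|c_i|\le\tau$ and $u(0)=v(0)$. Suppose that
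$\frac12\le|e|\le2$ and
\[
\mathcal E(1,e)\le\eps\le\eps_*,\qquad \delta^{1/2}+\tau\le\eps^3 .
\]
Then $\mathcal E(\theta,e')\le\eps/2$ for some $e'$ with $|e'-e|\le\eps$.
\end{lemma}

\begin{proof}
A harmonic function $f$ for which $|\nabla f|^2$ has mean at most 1 on $B_1$ satisfies $|\nabla f(0)|\le1$, and
$|\nabla f(x)-\nabla f(0)|\le C_0|x|$ in $B_{1/2}$. Fix $\theta<\frac12$ with $C_0\theta\le\frac14$.

Suppose that the claim fails along a sequence with $\eps\to0$; we omit its index. After a rotation and a
multiplication of $u,v$ by a constant, which alter $L,\delta,\eps$ by bounded factors, we may assume $e=e_3$.
Write
\[
u-v=\ell+\eps h,\qquad \ell=x_3+\text{const},\qquad \int_{B_1}h=0 .
\]
By the Lipschitz bound and $u(0)=v(0)$, both $u-v$ and $\ell$ tend uniformly to $x_3$ in $B_1$. Along a
subsequence, $h$ converges to some $f$, weakly in $H^1(B_1)$ and strongly in $L^2$.

Let $\zeta\in C_c^\infty(B_1)$. Multiply the two equations (\ref{S}) by $\zeta\partial_3u$ and $\zeta\partial_3v$,
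add, and integrate:
\[
\int\Big[\partial_3u\nabla u+\partial_3v\nabla v-\tfrac12\big(|\nabla u|^2+|\nabla v|^2+\beta u^2v^2\big)e_3\Big]
\cdot\nabla\zeta=\int\zeta\,(c_1u\partial_3u+c_2v\partial_3v).
\]
Put $Q(\xi)=\xi_3\xi-\frac12|\xi|^2e_3$. By (\ref{cross}), the identity gives
$\int Q(\nabla(u-v))\cdot\nabla\zeta=O(\eps^3)\|\zeta\|_{C^1}$. Since $Q(e_3+\xi)=\frac12e_3+\xi+Q(\xi)$, we obtain
\begin{equation}
\int\nabla h\cdot\nabla\zeta=-\eps\int Q(\nabla h)\cdot\nabla\zeta+O(\eps^2)\|\zeta\|_{C^1}.
\label{I}
\end{equation}
Hence $f$ is harmonic.

To prove strong convergence, fix $0\le\chi\in C_c^\infty(B_1)$ equal to 1 on $B_{1/2}$. Testing Eq.~(\ref{S}) with
$\chi u$ and $\chi v$, and using (\ref{cross}), gives $\int\nabla(u-v)\cdot\nabla[\chi(u-v)]=O(\eps^3)$. This reads
\[
\eps^2\int\nabla h\cdot\nabla(\chi h)+\eps\int\nabla h\cdot\nabla(\chi\ell)=O(\eps^3).
\]
We evaluate the second integral by Eq.~(\ref{I}) with $\zeta=\chi\ell$, and divide by $\eps^2$:
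\begin{equation}
\int\chi\Big[\tfrac32|\nabla h|^2-(\partial_3h)^2\Big]
=-\int h\nabla h\cdot\nabla\chi+\int\ell\,Q(\nabla h)\cdot\nabla\chi+O(\eps).
\label{II}
\end{equation}
Away from the plane $x_3=0$, the bound (\ref{point}) shows that $\nabla^2h=O(\eps^2)$ locally uniformly, so
$\nabla h\to\nabla f$ locally uniformly there. A strip $|x_3|\le\rho$ contributes at most $C\rho+o(1)$ to the last
integral in Eq.~(\ref{II}). The right side therefore converges to
$-\int f\nabla f\cdot\nabla\chi+\int x_3Q(\nabla f)\cdot\nabla\chi$.

Since $\nabla^2f=0$ and $\nabla\cdot Q(\nabla f)=\partial_3f\,\nabla^2f=0$, this limit equals
$\int\chi[\frac32|\nabla f|^2-(\partial_3f)^2]$. The quadratic form in brackets is positive definite, so
$\nabla h\to\nabla f$ strongly in $L^2(B_{1/2})$. With $e'=e_3+\eps\nabla f(0)$ we get
$\limsup\mathcal E(\theta,e')/\eps\le\frac14$, a contradiction.
\end{proof}

\begin{proposition}
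\label{regular}
Along a convergent sequence as in (F2), for every $s>0$ and every continuous $\chi$ with compact support in
$B\setminus\Gamma_0$,
\[
\delta_n^{-2s-1}\int\chi\,(u_nv_n)^s\ \longrightarrow\ C_s\int_\Gamma\chi\,|\nabla w|^{s-1/2}\,dS .
\]
\end{proposition}

\begin{proof}
Put $w_n=u_n-v_n$. By (F1) and scaling, (\ref{point}) holds on compact subsets of $B$, so points where $w\ne0$ do
not contribute. By a partition of unity we may suppose that $\chi$ is supported near one point
$x_0\in\Gamma\setminus\Gamma_0$. Multiplying $u_n,v_n$ by a constant changes both sides by the same factor, so we
may also take $\nabla w(x_0)=e_3$. Let $\chi$ be supported in a small cylinder $Z=D\times I$ with axis along $e_3$.
We choose $Z$ so that $|\nabla w-e_3|\le\frac14$ on its closure, with $w>0$ on the top face and $w<0$ on the bottom
face. Then $\Gamma\cap Z$ is a graph over $D$.

\emph{Step 1: the slope persists down to the layer.} We claim that for each $\alpha>0$ there are $r_0,T>0$ such
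that, for large $n$ and every zero $z\in Z$ of $w_n$,
\begin{equation}
\sup_{y\in B_r(z)}\big|w_n(y)-\nabla w(z)\cdot(y-z)\big|\le\alpha r\qquad\text{for }T\delta_n\le r\le r_0 .
\label{slope}
\end{equation}
Center $\mathcal E$ at $z$. For $r_k=\theta^kr_0\ge T\delta_n$, apply (\ref{scale}) with $M=r=r_k$. Gradients are
unchanged, and $u_n(z)=v_n(z)\le C\delta_n$, so the rescaled pairs obey the bounds of Lemma~\ref{flat} with one
fixed $L$. Their parameters are $\delta_n/r_k$ and $\tau_k=Cr_k^2$. Define
\[
\gamma_k=\big[(\delta_n/r_k)^{1/2}+\tau_k\big]^{1/3},\qquad
\eps_0=\mathcal E(r_0,\nabla w(z))+\gamma_0,\qquad \eps_{k+1}=\tfrac12\eps_k+\gamma_{k+1}.
\]
Summing geometric series over the admissible $k$,
\[
\Sigma:=\sum_k\eps_k\le2\,\mathcal E(r_0,\nabla w(z))+C\big(T^{-1/6}+r_0^{2/3}\big).
\]
Now $w$ is $C^1$, and $w_n\to w$ in $H^1_{\rm loc}$. So $\Sigma$ is as small as we wish, uniformly in $z$, if $r_0$
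is small, $T$ is large, and then $n$ is large.

If $\Sigma\le\min(\eps_*,\frac14)$, Lemma~\ref{flat} applies inductively. It produces vectors $e^{(k)}$ with
$\mathcal E(r_k,e^{(k)})\le\eps_k$ and $|e^{(k)}-\nabla w(z)|\le\Sigma$. Hence
$\mathcal E(r,\nabla w(z))\le C\Sigma$ throughout $T\delta_n\le r\le r_0$. As the gradients are bounded, Morrey's
inequality with exponent 4 bounds the left side of (\ref{slope}) by $C\Sigma^{1/2}r$. This proves the claim.

\emph{Step 2: integration across the wall.} For large $n$, each segment $\{x'\}\times I$ contains a zero
$z_n=z_n(x')$ of $w_n$. These zeros converge to the point $z\in\Gamma$ on that segment. On the segment,
\[
|w_n(z_n+te_3)|\ge|t|/2\qquad\text{for }|t|\ge T\delta_n .
\]
For $|t|\le r_0$ this is (\ref{slope}) with $\alpha=\frac14$. For $|t|\ge r_0$ it follows from uniform convergence
and $\partial_3w\ge\frac34$. Define $(\tilde u_n,\tilde v_n)(y)=\delta_n^{-1}(u_n,v_n)(z_n+\delta_ny)$. By
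(\ref{point}),
\begin{equation}
(\tilde u_n\tilde v_n)(te_3)\le Ce^{-t^2/C}
\label{dom}
\end{equation}
along the segment, uniformly in $n$ and $x'$.

The pairs $(\tilde u_n,\tilde v_n)$ are uniformly Lipschitz, are bounded at the origin, and solve Eq.~(\ref{S})
with $\beta=1$ and coefficients $O(\delta_n^2)$. Any locally uniform limit $(\tilde u,\tilde v)$ is thus a
nonnegative entire solution with at most linear growth. By (\ref{slope}),
$\tilde u-\tilde v=\nabla w(z)\cdot y+o(|y|)$ at infinity. So neither component vanishes identically, and both are
positive by the maximum principle. By (F3) the limit is a flat profile, with $a^2\nu=\nabla w(z)$. Using
(\ref{dom}) we conclude that
\[
\delta_n^{-2s-1}\int_I\chi\,(u_nv_n)^s\,dx_3\ \longrightarrow\ \chi(z)\,\frac{C_s\,|\nabla w(z)|^{s-1/2}}{\nu_3}.
\]
This value does not depend on $t_0$, nor therefore on the subsequence. By (\ref{dom}) the left side is bounded
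uniformly in $x'$. Since $dS=dx'/\nu_3$, dominated convergence on $D$ finishes the proof.
\end{proof}

\subsection{A bound valid for walls of any shape}
Proposition~\ref{regular} gives no control near $\Gamma_0$, nor in the outer region of the trap, where $w$ is very
small. The following estimate handles both. It is uniform in $\beta$, and involves no bound on the area of the wall
or on the order of vanishing of the solution.

\begin{proposition}
\label{universal}
For each $s>1/2$ there are $\tau_1,C>0$ with the following property. Let $\beta>0$ be arbitrary, and let $(u,v)$
solve Eq.~(\ref{S}) in $B_{2r}(x)$ with $r^2|c_i|\le\tau_1$ and $u,v\le M$. Then
\begin{equation}
\beta^{(2s+1)/4}\int_{B_r(x)}(uv)^s\le C\,r^2\,(M/r)^{s-1/2}.
\label{U}
\end{equation}
\end{proposition}

The proof combines compactness with a covering of the singular set, as is done in measure estimates for nodal
sets~\cite{HS}. Those estimates depend on a bound for the order of vanishing. Here none is needed, because the
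factor $M^{s-1/2}$ is small on balls where the solution is small.

\begin{proof}
Let $\mathcal Q(\tau,b)$ be the supremum of
\[
J=\beta^{(2s+1)/4}\int_{B_1}(uv)^s
\]
over all solutions in $B_2$ with $u,v\le1$, $|c_i|\le\tau$ and $\beta\le b$. It is finite for finite $b$, since
$J\le|B_1|\,\beta^{(2s+1)/4}$. By (\ref{scale}), a solution in $B_{2r}(x)$ with $u,v\le M$, $r^2|c_i|\le\tau$ and
$\beta M^2r^2\le b$ satisfies
\begin{equation}
\beta^{(2s+1)/4}\int_{B_r(x)}(uv)^s\le\mathcal Q(\tau,b)\,r^2(M/r)^{s-1/2}.
\label{Qscale}
\end{equation}
It thus suffices to show that $\sup_b\mathcal Q(\tau,b)<\infty$ for some $\tau>0$.

Suppose not. For each $n$ choose $b_n$ with $\mathcal Q_n:=\mathcal Q(1/n,b_n)\ge n$, and an admissible solution
$(u_n,v_n)$ with $J_n\ge\frac34\mathcal Q_n$. Then $\beta_n\to\infty$. By (F2) and Eq.~(\ref{limit}), a subsequence
converges to $(w_+,w_-)$ with $w$ harmonic in $B_2$.

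We cover the compact set $\Gamma_0\cap\overline B_1$ by finitely many balls $B_{r_j}(x_j)$, centered on it, with
$r_j\le\frac14$ and
\begin{equation}
\sum_jr_j^2\Big(r_j^{-1}\sup_{B_{2r_j}(x_j)}|w|\Big)^{s-1/2}<\frac12 .
\label{cover}
\end{equation}
If $w\equiv0$, any finite cover will do. Otherwise $\sup_{B_{2r_j}(x_j)}|w|\le Cr_j^2$, so the sum is at most
$C\sum_jr_j^{2+(s-1/2)}$. This can be made arbitrarily small, because $\Gamma_0$ has dimension at most 2 and
$s>1/2$.

Let $M_{j,n}\le1$ be the supremum of $\max(u_n,v_n)$ on $B_{2r_j}(x_j)$. By uniform convergence, (\ref{cover})
holds for large $n$ with $M_{j,n}$ in place of $\sup|w|$. Moreover $\beta_nM_{j,n}^2r_j^2\le b_n$. By
(\ref{Qscale}), the balls together contribute at most $\frac12\mathcal Q_n$ to $J_n$.

The rest of $\overline B_1$ is a compact set disjoint from $\Gamma_0$. By Proposition~\ref{regular} its
contribution is bounded independently of $n$. Hence $\frac34\mathcal Q_n\le C+\frac12\mathcal Q_n$, which
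contradicts $\mathcal Q_n\ge n$.
\end{proof}

\subsection{Trapped dipolar systems: proof of Theorem~\ref{main}}
Consider a non-collapsing sequence. Constants below do not depend on its index, which we mostly omit.

\emph{Step 1: decay at infinity.} The $\phi_i$ are bounded in $H^1$, so $\phi_i^2$ and $\Phi_i$ are bounded in
$L^3$. Thus
\[
-\nabla^2u\le\big(C-|x|^2/C+q\big)u,\qquad q\ge0,\quad\|q\|_3\le C .
\]
Let $\psi=\min(|x|,R)$ and $G=e^\psi u$. Testing with $e^{2\psi}u$, and using the Sobolev inequality, gives
\[
\int\Big[|\nabla G|^2+\big(|x|^2/C-C\big)G^2\Big]\le\|q\|_3\|G\|_2\|G\|_6\le\int\big(|\nabla G|^2+CG^2\big).
\]
So $\int(|x|^2-R_0^2)G^2\le0$, with $R_0$ independent of $R$. Letting $R\to\infty$ yields $\int e^{2|x|}u^2\le C$.
The local maximum estimate for subsolutions with a potential in $L^p$, $p>3/2$ (Theorem 4.1 of
Ref.~\cite{HanLin}), applies on unit balls. Treating $v$ in the same way, we get
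\begin{equation}
u(x)+v(x)\le Ce^{-|x|}.
\label{decay}
\end{equation}

\emph{Step 2: the dipolar potential.} For each state, (\ref{decay}) gives $\Phi_i\in L^p$ and then
$\phi_i\in W^{2,p}$, for all $1<p<\infty$. Since $K$ has zero mean on spheres, for $0<r\le1$,
\begin{equation}
\|K*n\|_\infty\le C\big(r\|\nabla n\|_\infty+\log(1/r)\,\|n\|_\infty+\|n\|_1\big).
\label{log}
\end{equation}
So $P=1+\max_i\|\Phi_i\|_\infty$ is finite, and by elliptic regularity each state is smooth. We show that $P$ is
bounded along the sequence.

We have $|c_i|\le C(P+|x|^2)$. Apply Lemma~\ref{lip}, rescaled to a ball about $x$ of radius
$C^{-1}(P+|x|^2)^{-1/2}$. With (\ref{decay}) it gives
\[
|\nabla u(x)|+|\nabla v(x)|\le C(P+|x|^2)^{1/2}e^{-|x|}\le CP^{1/2}.
\]
Taking $r=P^{-1/2}$ in (\ref{log}), we find $P\le C(1+\log P)$, and hence $P\le C$. So $u$ and $v$ are uniformly
Lipschitz, and
\begin{equation}
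|c_i(x)|\le C(1+|x|^2).
\label{cbound}
\end{equation}

\emph{Step 3: passage to the limit.} Along a subsequence the $\mu_i$ converge, and $u,v$ converge uniformly. By
(\ref{decay}) the densities converge in $L^1$. Applying (\ref{log}) to differences shows that the $\Phi_i$ converge
uniformly, so the $c_i$ converge locally uniformly. By (\ref{point}), $\beta u^2v^2$ is locally bounded, and
therefore so is
\[
\nabla^2(u^2)=2|\nabla u|^2+2\beta u^2v^2-2c_1u^2 .
\]
The same holds for $v^2$. The limiting densities are thus in $C^{1,1/2}_{\rm loc}$, and so are the limiting $\Phi_i$
and $c_i$. The hypotheses of (F2) now hold in every ball. The limit is $(w_+,w_-)$, where $w$ solves
Eq.~(\ref{limit}) in $\R^3$. The normalization passes to the limit, so $w$ takes both signs.

\emph{Step 4: the overlap.} By Proposition~\ref{regular}, the measures $\pi_n=\beta^{(2s+1)/4}(uv)^sd^3x$ converge
to $\pi_\infty=C_s|\nabla w|^{s-1/2}dS|_\Gamma$ when tested with continuous functions of compact support in
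$\R^3\setminus\Gamma_0$. It remains to show that no mass escapes to infinity or accumulates on $\Gamma_0$.

Cover the shell $j\le|x|\le j+1$ by $Cj^5$ balls of radius $1/(Cj)$. By (\ref{cbound}),
Proposition~\ref{universal} applies to each of them, and $M\le Ce^{-j}$ by (\ref{decay}). Hence, uniformly in $n$,
\[
\pi_n(\{|x|\ge R\})\le C\sum_{j\ge R-1}j^{\,s+5/2}\,e^{-(s-1/2)j},
\]
which tends to zero as $R\to\infty$.

Next cover $\Gamma_0\cap\overline B_R$ by finitely many small balls $B_{r_j}(x_j)$ centered on it. Since
$w\in C^{1,1/2}_{\rm loc}$, we have $|w|\le C_Rr_j^{3/2}$ on the doubled balls. Proposition~\ref{universal} and
uniform convergence give
\[
\limsup_n\ \pi_n\Big(\bigcup_jB_{r_j}(x_j)\Big)\le C_R\sum_jr_j^{\,2+(s-1/2)/2}.
\]
This is arbitrarily small for a suitable cover, because $\Gamma$ has dimension at most 2.

Thus, up to an arbitrarily small error, the $\pi_n$ are carried by a fixed compact subset of
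$\R^3\setminus\Gamma_0$. It follows that $\pi_\infty$ is finite and that the total masses converge, which is
Eq.~(\ref{law}).

Finally, as $w$ takes both signs, some ball in $\{w>0\}$ touches $\Gamma$. By Hopf's lemma $\nabla w\ne0$ at the
point of contact. Near that point $\Gamma$ is a $C^1$ surface on which $|\nabla w|>0$, so the right side of
Eq.~(\ref{law}) is positive. \hfill$\square$

\section{Summary and Conclusion}
\label{secVI}
We have obtained the exact large-$a_{12}$ behavior of the miscibility parameter of a trapped binary condensate.
Along non-collapsing nodeless states, $\eta$ decays as $a_{12}^{-3/4}$ and the overlap of the densities as
$a_{12}^{-5/4}$, with or without dipolar forces. The coefficients are integrals of a power of the slope of the
segregated state over its wall. Singular points of the wall and the far tail of the cloud add nothing at leading
order. For a balanced mixture with weak remaining interactions, the dependence on the trap is
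$\min(\lambda,1/\lambda)^{3/8}$.

The plateau reported in Ref.~\cite{Kumar} is therefore not a property of non-collapsing solutions of the GP
equations. A slow power law is easily taken for a plateau over a finite range. Moreover, the layer that carries
the overlap narrows as $a_{12}^{-1/4}$, so that any fixed grid eventually fails to resolve it.
Equation~(\ref{traplaw}) can serve as a test of simulations in this regime, once $C_1$ has been computed from the
ordinary differential equation (\ref{profile}). We have not carried out that computation.

Our results concern the mean-field equations, which describe a real gas only while it remains dilute. They are
asymptotic at fixed atom numbers, and we give no rate for the remainder in Eq.~(\ref{etalaw}). When the dipolar
length exceeds $a_{ii}$, as in the erbium and dysprosium examples of Ref.~\cite{Kumar}, the theorem applies to any
branch that does not collapse, but we have proved that such branches exist only for weak couplings. Natural next
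steps are to make the law uniform in the atom numbers, and to evaluate the wall integral for large dipolar clouds.

\end{document}
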